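\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\dimp}{dim_p}
\DeclareMathOperator{\udimm}{\overline{dim}_M}
\DeclareMathOperator{\ldimm}{\underline{dim}_M}

\begin{document}

\title{Dimension of stable slices of non-conformal horseshoes}
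\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37C45; Secondary 37D20, 28A80}
\keywords{Hyperbolic set, horseshoe, stable slice, Hausdorff dimension, Minkowski dimension}

\begin{abstract}
We show that the dimension of the intersection of a mixing basic set with a local stable manifold can depend on the base point. For every finite $r$ and small $\eps>0$, we construct a $C^r$ horseshoe in $\R^3$ for which each number in $[\eps,1/r-\eps]$ is the almost sure Hausdorff dimension of the stable slices with respect to some fully supported Bernoulli measure. Three is the least possible ambient dimension. The dependence also occurs for $C^\infty$ maps: there is an affine horseshoe in $\R^6$ whose slices through periodic points have strictly smaller Hausdorff dimension than its typical slices. A second affine horseshoe has the same property for the packing and Minkowski dimensions, and a residual set of its slices have no Minkowski dimension.
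\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic set of a diffeomorphism is, locally and topologically, the product of its intersections with a stable and an unstable manifold. These intersections are called \emph{slices}, and the usual way to compute the dimension of a basic set is to compute the dimensions of the slices and add them. Hasselblatt--Schmeling \cite{HS} conjectured that this procedure gives the right answer well beyond the conformal case.

The procedure presupposes that there is such a thing as \emph{the} dimension of the stable slices. Nearby slices are homeomorphic through the unstable holonomy. In general, however, holonomies are only H\"older continuous \cite{HW}, and H\"older maps do not preserve dimension. Independence of the base point has been proved in several important cases, but as far as we know it has been neither proved nor disproved in general. In this paper we disprove it, both in the lowest possible dimension and, in higher dimensions, for maps that are locally affine near the basic set.

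\subsection{Setting and previous results}

Let $f$ be a diffeomorphism. A \emph{horseshoe} is a locally maximal hyperbolic set $\Lambda$ on which $f$ is topologically conjugate to a two-sided full shift. In particular, it is a mixing basic set. We call $\Lambda$ \emph{affine} if $f$ is $C^\infty$ and locally affine on a neighbourhood of $\Lambda$. The \emph{stable slice} through $p\in\Lambda$ is
\[
  \Lambda^s(p)=\{p'\in\Lambda : |f^n(p')-f^n(p)|\le\rho \text{ for all } n\ge0\},
\]
and the \emph{unstable slice} $\Lambda^u(p)$ is the stable slice for $f^{-1}$. Our statements hold simultaneously for all sufficiently small $\rho>0$, so we omit $\rho$ from the notation. We write $\dimh$, $\dimp$, $\ldimm$, and $\udimm$ for the Hausdorff, packing, lower Minkowski, and upper Minkowski dimensions.

\begin{theorem}[McCluskey--Manning \cite{MM}, Palis--Viana \cite{PV}] \label{thm:surface}
If $\Lambda$ is a horseshoe of a surface diffeomorphism, then the Hausdorff and Minkowski dimensions of $\Lambda^s(p)$ coincide and do not depend on $p$.
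\end{theorem}

The common value is the zero of a pressure function, and the result extends to higher dimensions when $f$ is conformal on stable manifolds, see Pesin \cite{Pesin}. Without conformality, the conjecture of Hasselblatt--Schmeling \cite{HS} predicts, at least for generic systems, that
\begin{equation} \label{eq:sum}
  \dim\Lambda=\dim\Lambda^s(p)+\dim\Lambda^u(p),
\end{equation}
where $\dim$ is either $\dimh$ or $\udimm$. After earlier work of Bothe \cite{Bothe}, they verified the formula for the Hausdorff dimension of linear solenoids whose projected unstable leaves have no flat intersections. The nonlinear version reads as follows, and we refer to the cited paper for the definitions.

\begin{theorem}[Mohammadpour--Przytycki--Rams {\cite[Theorem~A]{MPR}}] \label{thm:mpr}
If $\Lambda$ is a thin triangular $C^{1+\alpha}$ solenoid in the solid torus satisfying the transversality assumption, then there is $t_0$ such that $\dimh\Lambda^s(p)=t_0$ for every $p\in\Lambda$, and $\dimh\Lambda=1+t_0$.
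\end{theorem}

Here the holonomies need not be Lipschitz, so the independence of $p$ is a substantial part of the theorem. Simon--Solomyak \cite{SS} treated typical horseshoes in certain three-dimensional families, and Li--Pan--Tong--Xu \cite{LPTX} recently determined the dimension of generic surface repellers. For an ergodic hyperbolic measure of a $C^2$ diffeomorphism, the dimension of the stable conditional measures is constant almost everywhere by Ledrappier--Young \cite{LY}, and the analogue of \eqref{eq:sum} holds by Barreira--Pesin--Schmeling \cite{BPS}.

\subsection{Main results}

Bernoulli measures on a horseshoe are defined through the conjugacy with the full shift. The one with equal weights is the measure of maximal entropy, which we denote by $\mu_{\max}$. Our first result concerns dimension three.

\begin{maintheorem} \label{thm:A}
Let $r\ge1$ be an integer and $0<\eps<1/(2r)$. There is a $C^r$ diffeomorphism of $\R^3$ with a horseshoe $\Lambda$ having the following properties:
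\begin{enumerate}
  \item for every $s\in[\eps,1/r-\eps]$ there is a fully supported Bernoulli measure $\mu$ such that $\dimh\Lambda^s(p)=s$ for $\mu$-almost every $p$,
  \item the values of $\dimh\Lambda^s(p)$ at periodic points include a dense subset of $[\eps,1/r-\eps]$,
  \item $\udimm\Lambda^s(p)\le\eps$ for $\mu_{\max}$-almost every $p$.
\end{enumerate}
\end{maintheorem}

Thus none of the four dimensions is constant, and discarding a set that is null for all fully supported Bernoulli measures does not help. The unstable bundle is one-dimensional, and the action on stable manifolds is affine, diagonal, and dominated. By Theorem~\ref{thm:surface}, the ambient dimension cannot be lowered.

The interval in Theorem~\ref{thm:A} shrinks to a point as $r\to\infty$, which might suggest that the slices of $C^\infty$ horseshoes do have a common dimension. This is false as well.

\begin{maintheorem} \label{thm:B}
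There are an affine horseshoe $\Lambda\subset\R^6$ and numbers $s_-<s_+$ such that
\begin{enumerate}
  \item $\dimh\Lambda^s(p)\ge s_+$ for $\mu_{\max}$-almost every $p$,
  \item $\dimh\Lambda^s(p)\le s_-$ for every periodic point $p$, and for a residual set of $p\in\Lambda$.
\end{enumerate}
\end{maintheorem}

The gap $s_+-s_-$ given by the proof is very small. For the other dimensions, the same construction with different parameters gives a visible gap.

\begin{maintheorem} \label{thm:C}
There is an affine horseshoe $\Lambda\subset\R^6$ such that
\begin{enumerate}
  \item $\ldimm\Lambda^s(p)\ge1.74$ and $\dimp\Lambda^s(p)\ge1.74$ for $\mu_{\max}$-almost every $p$,
  \item $\udimm\Lambda^s(p)\le1.63$ for every periodic point $p$,
  \item $\ldimm\Lambda^s(p)\le1.63$ and $\udimm\Lambda^s(p)\ge1.74$ for a residual set of $p\in\Lambda$.
\end{enumerate}
\end{maintheorem}

In all three theorems, the dimensions of the unstable slices are independent of the point, see Lemma~\ref{lem:horseshoe}. Hence \eqref{eq:sum} fails at some points of these horseshoes, for both $\dimh$ and $\udimm$. The examples are special, and they say nothing about \eqref{eq:sum} for generic diffeomorphisms. Adding contracting coordinates gives examples in all higher dimensions, and passing to $f^{-1}$ gives the corresponding results for unstable slices.

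\subsection{Relation to self-affine sets}

Pollicott--Weiss \cite{PW} showed that the dimension of a non-conformal horseshoe can depend on arithmetic properties of the map. Our results are about slices of a single map, and these cannot be chosen independently of each other. Every slice contains affine copies of the slices through a dense set of points, so a slice can be small only if all of those are small.

The affine examples use two ideas from the theory of self-affine sets. Banaji \cite{Banaji} recently constructed a self-affine set with no Minkowski dimension. He uses translations of the form $a+bz$, with integers $a,b$ and a Liouville number $z$, and exploits the exact overlaps that occur when $z$ is rational. We use translations of the same form, with the parameter $z$ replaced by an unstable coordinate, and the example in Theorem~\ref{thm:C} is an adaptation of his. Theorem~\ref{thm:B} needs more, since a lower bound for the Hausdorff dimension must hold at all scales at once. There we let the digit frequencies oscillate periodically in the logarithm of time, as Das--Simmons \cite{DS} did to prove their dimension gap theorem. We do not use any result from these two papers.

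\subsection{Strategy of the proofs}

A stable slice consists of the points with a given future itinerary, and it is parametrised by their past itineraries.

In Theorem~\ref{thm:A}, a letter of the past moves the weak stable coordinate only if it ends a run of non-zero letters that is adjacent to an equally long block with many zeros. A future with many zeros supplies such blocks for runs of every length. The past can supply them too, but the letter zero contracts so strongly that these pasts contribute almost no dimension.

In Theorems~\ref{thm:B} and~\ref{thm:C}, some letters put more information into one stable coordinate than that coordinate can record at the current scale. For typical $z$, the excess shows up at finer scales, where it can make up for a later shortage. For rational $z$, the excess is lost to exact overlaps. To prove Theorem~\ref{thm:B}, we design the remaining coordinates so that oscillating frequencies increase the dimension, while every substantial oscillation creates shortages. Typical slices then benefit from oscillation much more than rational ones.

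\subsection{Open questions}

Our $C^\infty$ examples need two unstable directions: a strong one that separates the branches and a weak one that carries $z$.

\begin{question}
Is $\dimh\Lambda^s(p)$ independent of $p$ for every mixing basic set of a $C^\infty$ diffeomorphism with one-dimensional unstable bundle? Is it independent of $p$ for every mixing hyperbolic attractor?
\end{question}

We also do not know whether $1/r$ is the optimal endpoint in Theorem~\ref{thm:A}.

\subsection{Organisation of the paper}

In \S\ref{sec:prelim}, we describe the slices of skew product horseshoes. Theorem~\ref{thm:A} is proved in \S\ref{sec:three}. In \S\ref{sec:affine}, we construct a family of affine horseshoes and estimate their typical and rational slices. Two members of this family are used in \S\ref{sec:dimension} to prove Theorems~\ref{thm:B} and~\ref{thm:C}.

\section{Preliminaries} \label{sec:prelim}

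\subsection{Notation}

We use the maximum norm on $\R^d$, and write $\N=\{1,2,\ldots\}$ and $x^\pm=\max\{\pm x,0\}$. For a sequence $w=w_1w_2\cdots$, we write $w|_m=w_1\cdots w_m$, and $[a]$ is the set of sequences that begin with the word $a$.

We need two standard facts from Falconer \cite[Chapters~3 and~4]{Falconer}. A set carrying a probability measure of finite $s$-energy has Hausdorff dimension at least $s$. A compact set all of whose non-empty relatively open subsets have upper Minkowski dimension at least $s$ has packing dimension at least $s$.

\subsection{Skew product horseshoes} \label{sec:skew}

Let $Q^u\subset\R^{d_u}$ and $Q^s\subset\R^{d_s}$ be compact boxes and let $\cI$ be a finite alphabet with at least two letters. For each $i\in\cI$, let $T_i$ be an expanding affine map of $\R^{d_u}$ and $B_i$ a contracting linear map of $\R^{d_s}$, both diagonal with positive entries, and let $\psi_i\colon\R^{d_u}\to\R^{d_s}$ be $C^1$. We assume the following.
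\begin{itemize}
  \item[(H1)] The boxes $Q_i^u=T_i^{-1}Q^u$ are pairwise disjoint and lie in the interior of $Q^u$.
  \item[(H2)] The sets $B_iQ^s+\psi_i(Q_i^u)$ are pairwise disjoint and lie in the interior of $Q^s$.
\end{itemize}
Let $f$ be a $C^1$ diffeomorphism of $\R^{d_u+d_s}$ such that
\begin{equation} \label{eq:skew}
  f(\xi,\zeta)=(T_i\xi,\,B_i\zeta+\psi_i(\xi)) \qquad\text{on } R_i=Q_i^u\times Q^s,
\end{equation}
and put $\Lambda=\bigcap_{n\in\Z}f^n(\bigcup_iR_i)$.

If the maps $\psi_i$ are affine, then such an $f$ exists and can be chosen $C^\infty$. Indeed, the $R_i$ are disjoint convex bodies with disjoint images, and the same is true of slightly larger smooth convex bodies. By the disc theorem \cite{Palais}, \cite[\S8.3]{Hirsch}, any two finite families of disjoint orientation-preserving smooth embeddings of the closed $d$-ball in $\R^d$, $d\ge2$, with the same number of members differ by a diffeomorphism of $\R^d$.

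For $p\in\Lambda$, define $i_n$ by $f^n(p)\in R_{i_n}$. We call $v=i_0i_1\cdots$ the \emph{future} of $p$ and $w=i_{-1}i_{-2}\cdots$ its \emph{past}, and index both by $\N$. For $v,w\in\cI^\N$, let $\xi(v)$ be the point of $\bigcap_nT_{v_1}^{-1}\cdots T_{v_n}^{-1}Q^u$, and set
\begin{equation} \label{eq:pi}
  \pi_v(w)=\sum_{m=1}^\infty B_{w_1}\cdots B_{w_{m-1}}\psi_{w_m}(\xi(w_m\cdots w_1v))
  \quad\text{and}\quad K_v=\pi_v(\cI^\N).
\end{equation}

\begin{lemma} \label{lem:horseshoe}
The set $\Lambda$ is a horseshoe, and its point with future $v$ and past $w$ is $p=(\xi(v),\pi_v(w))$. For all large $m$,
\begin{equation} \label{eq:sandwich}
  \{\xi(v)\}\times\pi_v([w|_m])\subseteq\Lambda^s(p)\subseteq\{\xi(v)\}\times K_v,
\end{equation}
and $\pi_v([w|_m])$ is an invertible affine image of $K_{w_m\cdots w_1v}$. Each of the four dimensions of $\Lambda^u(p)$ is independent of $p$.
\end{lemma}

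\begin{proof}
Since the $T_i$ expand and the $B_i$ contract, each itinerary belongs to exactly one point, and iterating \eqref{eq:skew} gives its coordinates. The coding is a conjugacy with the full shift. By (H1) and (H2), $\Lambda$ lies in the interior of $\bigcup_iR_i$, so it is locally maximal. The derivative $Df$ preserves and contracts $\{0\}\times\R^{d_s}$. For large $C$, it also preserves the cone $\{|\dot\zeta|\le C|\dot\xi|\}$ and expands the component $\dot\xi$. Hence $\Lambda$ is hyperbolic.

Take $\rho$ smaller than the distances between the boxes $R_i$. Then all points of $\Lambda^s(p)$ have future $v$, and \eqref{eq:sandwich} follows because $f$ contracts the fibres $\{\xi\}\times Q^s$. By \eqref{eq:pi}, the set $\pi_v([w|_m])$ is a translate of $B_{w_1}\cdots B_{w_m}K_{w_m\cdots w_1v}$.

For fixed $w$, \eqref{eq:pi} also shows that $\pi_v(w)$ is a Lipschitz function of $\xi(v)$, uniformly in $w$. Thus $\Lambda^u(p)$ is a Lipschitz graph over a subset of $\xi(\cI^\N)$ that contains an affine copy of $\xi(\cI^\N)$. It therefore has the same dimensions as $\xi(\cI^\N)$.
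\end{proof}

\section{Slices in dimension three} \label{sec:three}

\subsection{Construction}

Fix $r$ and $\eps$ as in Theorem~\ref{thm:A}. For an integer $M\ge8$ and a number $0<\beta\le M^{-r}$, write
\[
  \alpha=\tfrac12(16M)^{-r}
  \quad\text{and}\quad
  s(\phi)=\frac{\log M}{\log(2/\alpha)+\phi\log(1/\beta)}.
\]
We first choose $M$ so that $s(0)>1/r-\eps$, and then $\beta$ so that $s(\frac12)<\eps$. Finally, we choose $\gamma=2^{-g}$, with $g\in\N$ so large that
\begin{equation} \label{eq:gamma}
  \gamma^2\le\frac{\alpha\beta}{2}
  \quad\text{and}\quad
  \frac{\log(egM^{17})}{g\log2}\le\eps.
\end{equation}

Let $\cI=\{0,\ldots,M\}$, and write $\#a$ for the number of non-zero letters in a word $a$. Choose closed intervals $J_0,\ldots,J_M\subset(0,1)$ with $|J_0|=1/4$ and $|J_i|=1/(4M)$ for $i\ne0$, placed so that the $M+2$ gaps they leave in $[0,1]$ have equal length. This length is at least $1/(4M)$. Let $T_i$ be the increasing affine map of $J_i$ onto $[0,1]$.

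For a word $a$ of length $n$, the interval $J_a=T_{a_1}^{-1}\cdots T_{a_n}^{-1}[0,1]$ has length $4^{-n}M^{-\#a}$. Let $\widetilde J_a$ be its neighbourhood of radius $|J_a|/(10M)$. If neither of $a$ and $a'$ is a prefix of the other, then the distance between $J_a$ and $J_{a'}$ is at least $\max\{|J_a|,|J_{a'}|\}/(4M)$, so $\widetilde J_a\cap\widetilde J_{a'}=\emptyset$.

A word $b$ of length $n$ is \emph{rich} if, for every integer $j$ with $\sqrt n\le j\le n$, at least half of the letters $b_1,\ldots,b_j$ are zero. A \emph{marked word of order $n$} is a word $ab$ such that $a$ and $b$ have length $n$, the word $a$ contains no zero, and $b$ is rich with $b_1=0$. The position of the first zero determines the order, so no marked word is a prefix of another.

For each marked word, let $\varphi_{ab}\colon\R\to[0,1]$ be a rescaled copy of a fixed smooth bump function, equal to one on $J_{ab}$ and supported in $\widetilde J_{ab}$. Define
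\[
  \psi=\sum_{n=1}^\infty\ \sum_{ab\text{ marked of order }n}a_1\alpha^n\beta^{\#b}\varphi_{ab}.
\]
We have $\|\varphi_{ab}\|_{C^r}\le C|J_{ab}|^{-r}=C(16M)^{rn}M^{r\#b}$, and the supports are disjoint. Hence the inner sum has $C^r$ norm at most $CM2^{-n}$, and $\psi$ is $C^r$. Moreover, $0\le\psi\le M\alpha\le1/32$, the function $\psi$ vanishes on $J_0$, and
\begin{equation} \label{eq:psi}
  \psi(\xi(v))=
  \begin{cases}
    v_1\alpha^n\beta^{\#b}, &\text{if $v$ begins with a marked word $ab$ of order $n$},\\
    0, &\text{if $v$ begins with no marked word}.
  \end{cases}
\end{equation}

Put $\lambda_0=\gamma$ and $\lambda_i=1/2$ for $i\ne0$. By the disc theorem, there is a $C^\infty$ diffeomorphism $F$ of $\R^3$ with $F(\theta,x,y)=(T_i\theta,\lambda_ix,\gamma^2(y+2i+1))$ on $J_i\times[-2,2]\times[0,1]$. Then $f(\theta,x,y)=F(\theta,x+2\psi(\theta),y)$ is a $C^r$ diffeomorphism, and
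\[
  f(\theta,x,y)=(T_i\theta,\ \lambda_ix+\psi(\theta),\ \gamma^2(y+2i+1))
  \qquad\text{on } J_i\times[-1,1]\times[0,1].
\]
Conditions (H1) and (H2) hold with $Q^u=[0,1]$ and $Q^s=[-1,1]\times[0,1]$. The coordinates of $\pi_v(w)$ are
\begin{equation} \label{eq:xy}
  x_v(w)=\sum_{m=1}^\infty\lambda_{w_1}\cdots\lambda_{w_{m-1}}\psi(\xi(w_m\cdots w_1v))
  \quad\text{and}\quad
  y(w)=\sum_{m=1}^\infty\gamma^{2m}(2w_m+1).
\end{equation}

\subsection{Pasts containing zeros}

Fix a future $v$. Given a past $w$, we call $m\in\N$ a \emph{zero time} if $w_m=0$, and we let $Z(m)$ be the number of zero times up to $m$. We call $m$ \emph{active of order $j$} if $w_m\cdots w_1v$ begins with a marked word of order $j$. An active time $m$ is \emph{backed} if it is the right endpoint of an interval in $\N$ at least $1/16$ of which consists of zero times.

An active time $m$ of order $j\le m/2$ is always backed, because $\{m-2j+1,\ldots,m\}$ contains at least $j/2$ zero times. Let $E_k$ be the set of pasts for which every active time in $(k,gk]$ is backed.

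\begin{lemma} \label{lem:cover3}
For every $k\in\N$, the set $\pi_v(E_k)$ can be covered by $gk(egM^{17})^k$ sets of diameter at most $2\gamma^k$.
\end{lemma}

\begin{proof}
For $w\in E_k$, let $n$ be the least integer with $\lambda_{w_1}\cdots\lambda_{w_n}\le\gamma^k$. Then $k\le n\le gk$ and $Z(n)\le k$.

Take the largest active time in $(k,n]$ together with an interval that backs it, and repeat with the active times in $(k,n]$ to the left of this interval. This produces disjoint intervals in $\{1,\ldots,n\}$ that cover all active times in $(k,n]$. Their total length is at most $16Z(n)$, so there are at most $16k$ such times.

Now record the number $n$, the set of zero times up to $n$, the letters $w_1,\ldots,w_k$, and the letters at the active times in $(k,n]$. The zero times determine which times are active, and they determine the factors $\alpha^j\beta^{\#b}$ in \eqref{eq:psi}. The record therefore determines the first $n$ terms of $x_v(w)$ and the first $k$ terms of $y(w)$. Both remainders are at most $\gamma^k$. The number of possible records is at most
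\[
  gk\cdot\sum_{l\le k}\binom{gk}{l}\cdot M^{17k}\le gk(egM^{17})^k. \qedhere
\]
\end{proof}

\begin{lemma} \label{lem:zeros}
For every $v$, the image under $\pi_v$ of the set of pasts with infinitely many zeros has Hausdorff dimension at most $\eps$. If the frequency of zeros in $v$ exists and is less than $1/8$, then $\udimm K_v\le\eps$.
\end{lemma}

\begin{proof}
If $Z(m)\ge m/2$, then $\pi_v([w|_m])$ has diameter at most $2\gamma^{m/2}$. The pasts for which this happens infinitely often thus contribute dimension at most $2\log(M+1)/(g\log2)\le\eps$.

For any other past $w$ with infinitely many zeros, there are infinitely many $k\ge g$ such that $w_k=0$ and $Z(m)<m/2$ for all $m\ge k$. We claim that $w\in E_k$ for these $k$. Let $m\in(k,gk]$ be active of order $j$. Since $w_k=0$, the time $m'=m-j$ satisfies $m'\ge k$, and hence $j\le gk\le(m')^2$. If $j\ge m'$, then $w_{m'}\cdots w_1$ is a prefix of length at least $\sqrt j$ of a rich word of length $j$. This gives $Z(m')\ge m'/2$, a contradiction. Thus $j<m/2$ and $m$ is backed, as claimed. By Lemma~\ref{lem:cover3} and \eqref{eq:gamma}, the set $\limsup_k\pi_v(E_k)$ has Hausdorff dimension at most $\eps$. This proves the first assertion.

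For the second, choose $C$ so that $v|_n$ has at most $n/8+C$ zeros for every $n$. Let $w$ be any past and let $m$ be active of order $j>m/2$. The marked word has at least $j/2$ zeros, and at most $j/4+C$ of them come from $v$. Hence $Z(m)\ge m/8-C$, so $m$ is backed if $m\ge16C$. It follows that $E_k=\cI^\N$ for all large $k$, and Lemma~\ref{lem:cover3} applies.
\end{proof}

\subsection{Dimension of the slices}

It remains to consider the pasts without zeros. Write $K_v^*=\pi_v(\{1,\ldots,M\}^\N)$.

\begin{lemma} \label{lem:moran}
If $\#(v|_n)/n\to\phi<1/2$, then $\dimh K_v^*=s(\phi)$.
\end{lemma}

\begin{proof}
Remove the $l\ge0$ letters that precede the first zero of $v$, and call the resulting sequence $v'$. Since $\phi<1/2$, the word $v'|_n$ is rich for all large $n$. Thus there is $m_0$ such that, for $m\ge m_0$ and $w\in\{1,\ldots,M\}^\N$, the $m$th term of $x_v(w)$ is $w_m\sigma_m$, where
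\[
  \sigma_m=2^{1-m}\alpha^{m+l}\beta^{\#(v'|_{m+l})}.
\]
We have $\gamma^2\le\sigma_{m+1}/\sigma_m\le\alpha/2\le1/(64M)$. If two such pasts first differ at a time $m\ge m_0$, then
\[
  \tfrac12\sigma_m\le|x_v(w)-x_v(w')|\le2M\sigma_m
  \quad\text{and}\quad
  |y(w)-y(w')|\le\gamma^{2m-2}\le C\sigma_m.
\]
So, on each cylinder of length $m_0$, the distance $|\pi_v(w)-\pi_v(w')|$ is comparable to $\sigma_m$. The image of the uniform Bernoulli measure on such a cylinder then has local dimension $\lim_m m\log M/\log(1/\sigma_m)=s(\phi)$ at every point of its support, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Suppose that non-zero letters have frequency $\phi<1/2$ in the future $v$ of $p$, and that $s(\phi)\ge\eps$. Prefixing a word to $v$ does not change the frequency. The pasts with finitely many zeros therefore give a countable union of affine copies of sets $K^*_{av}$, each of dimension $s(\phi)$ by Lemma~\ref{lem:moran}. With Lemma~\ref{lem:zeros}, we obtain $\dimh K_v\le s(\phi)$. By Lemma~\ref{lem:horseshoe}, the slice $\Lambda^s(p)$ contains an affine copy of one of the sets $K^*_{av}$. Hence
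\[
  \dimh\Lambda^s(p)=s(\phi).
\]

Every $s\in[\eps,1/r-\eps]$ equals $s(\phi)$ for some $\phi\in(0,\frac12)$, and the Bernoulli measure with weights $(1-\phi,\phi/M,\ldots,\phi/M)$ gives (1). Every rational $\phi$ is the frequency of a periodic sequence, which gives (2). For $\mu_{\max}$-almost every point, zeros have frequency $1/(M+1)<1/8$, so (3) follows from Lemma~\ref{lem:zeros}.
\end{proof}

\section{Affine horseshoes} \label{sec:affine}

\subsection{Construction} \label{sec:construction}

Let $\cT$ be a set of at most four \emph{types} and let $L\ge20$. Suppose that the real functions $h_0,h_1,h_2,h_3,\chi_1,\chi_2,\chi_3$ on $\cT$ satisfy, for $j\in\{1,2\}$,
\begin{equation} \label{eq:data}
  0<h_0<2,\quad \tfrac12\le\chi_j\le2,\quad 0\le h_j\le1,\quad h_j<\chi_j,\quad \chi_3\equiv L,\quad 0\le h_3\le\tfrac34L.
\end{equation}
Let $N$ be a large integer. For each $k\in\cT$, choose a set $\mathcal D_k$ of $\lceil N^{h_0(k)}\rceil$ pairs of even integers in $[0,N)^2$. The alphabet $\cI$ consists of all tuples
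\[
  i=(k,d,a,b,e_1,e_2,e_3),\qquad k\in\cT,\quad d\in\{0,1\},\quad (a,b)\in\mathcal D_k,\quad e_j\in\{1,\ldots,\lceil N^{h_j(k)}\rceil\}.
\]
Number the letters by a bijection $\nu\colon\cI\to\{1,\ldots,|\cI|\}$. Take $Q^u=[0,1]\times[-1,2]$ and $Q^s=[-4,4]\times[0,1]^3$, and define the branch \eqref{eq:skew} for the letter $i$ by
\begin{align*}
  (\theta,z)&\mapsto\bigl((2|\cI|+2)\theta-2\nu(i),\ 2z-d\bigr),\\
  (x,y_1,y_2,y_3)&\mapsto\Bigl(\frac{x+a+bz}{N},\ \frac{y_1+2e_1}{N^{\chi_1(k)}},\ \frac{y_2+2e_2}{N^{\chi_2(k)}},\ \frac{y_3+2\nu(i)}{N^{L}}\Bigr).
\end{align*}
The coordinate $\theta$ separates the boxes in (H1), and $y_3$ separates the sets in (H2). Since $|\cI|\le128N^{4+3L/4}$ and $4+3L/4<L$, both conditions hold for large $N$. We obtain an affine horseshoe $\Lambda\subset\R^6$.

A point $p$ with future $v$ has $z$-coordinate $z(p)=\sum_n2^{-n}d(v_n)\in[0,1]$. The map $\pi_v$ depends on $v$ only through this number, so we write $\pi_z$ and $K_z$. If $d_m,a_m,b_m$ denote the entries of $w_m$, then the first coordinate of $\pi_z(w)$ is
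\begin{equation} \label{eq:xz}
  x_z(w)=\sum_{m=1}^\infty N^{-m}(a_m+b_mz_m),\qquad z_m=2^{-m}\Bigl(z+\sum_{l=1}^m2^{l-1}d_l\Bigr).
\end{equation}
The other three coordinates do not depend on $z$. The set $\pi_z([w|_m])$ is an affine copy of $K_{z_m}$.

Under $\mu_{\max}$, the number $z(p)$ is uniformly distributed. Hence, if a property holds for Lebesgue almost every $z$, then for $\mu_{\max}$-almost every $p$ it holds for all the countably many numbers $z_m$ obtained from $z(p)$. By Lemma~\ref{lem:horseshoe}, an almost sure lower bound for a dimension of $K_z$ is therefore an almost sure lower bound for that of $\Lambda^s(p)$.

Let $\cW\subset[0,1]$ be the set of rational and Liouville numbers, which is a $G_\delta$ set. Periodic points have rational $z(p)$ and are dense, so $\{p : z(p)\in\cW\}$ is residual in $\Lambda$. If $z\in\cW$ and $T\ge1$, then there are arbitrarily large integers $t_0$ for which some fraction $P/q$ satisfies
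\begin{equation} \label{eq:liouville}
  q\le2^{t_0}\quad\text{and}\quad|z-P/q|\le N^{-Tt_0}.
\end{equation}

\subsection{Counting functions} \label{sec:counting}

We identify a sequence of types $(k_m)_{m\in\N}$ with the step function $k(s)=k_{\lceil s\rceil}$. For a function $h$ on $\cT$, write $Sh(t)=\int_0^th(k(s))\dd s$. Define $\ell_j=\ell_j(t)$ by $S\chi_j(\ell_j)=t$, so that $\ell_j\le2t$ and $\ell_3=t/L$. For $J\in\N$, set
\begin{equation} \label{eq:GD}
  G(t)=t+\sum_{j=1}^3Sh_j(\ell_j(t))
  \quad\text{and}\quad
  D_J(t)=\sum_{l=1}^J\biggl(\int_{(l-1)t/J}^{lt/J}\bigl(1-h_0(k(s))\bigr)\dd s\biggr)^+.
\end{equation}
Roughly speaking, $N^{G(t)}$ is the number of cubes of side $N^{-t}$ that we can reach with the given types if the $x$-coordinate fills an interval, and $D_J(t)$ adds up the shortages of $x$-digits in $J$ consecutive blocks. In the next two lemmas, $C$ may depend on $N$, $L$, and $J$, but on nothing else.

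\subsection{Typical slices}

Given a sequence of types, let $\PP$ be the law of the random past for which $w_m$ has type $k_m$ and $d_m=0$, while the entries $(a,b)$, $e_1$, $e_2$, and $e_3$ of all letters are independent and uniformly distributed. Put
\[
  \cC_z(t)=(\PP\times\PP)\{(w,w') : |\pi_z(w)-\pi_z(w')|<N^{-t}\}.
\]
The following estimate is a version of Kaufman's projection argument \cite{Kaufman}. Its hypothesis restricts only the cumulative supply of $x$-digits.

\begin{lemma} \label{lem:lower}
If $t\in\N$ and $Sh_0(m)\ge m-1$ for all integers $0\le m\le t$, then
\[
  \int_0^1\cC_z(t)\dd z\le C2^tN^{-G(t)}.
\]
\end{lemma}

\begin{proof}
For $j\in\{1,2\}$, if the $e_j$-entries of $w$ and $w'$ first differ at time $m$, then their $y_j$-coordinates differ by at least $N^{-S\chi_j(m)}$. If the letters themselves first differ at time $m$, then the $y_3$-coordinates differ by at least $N^{-Lm}$. So $|\pi_z(w)-\pi_z(w')|<N^{-t}$ forces the $e_j$-entries to agree at all times $m\le\ell_j(t)$, for each $j\in\{1,2,3\}$. This event has probability at most $CN^{t-G(t)}$ and is independent of the entries $(a,b)$.

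By \eqref{eq:xz}, we have $x_z(w)-x_z(w')=A+zB$, where
\[
  A=\sum_mN^{-m}(a_m-a_m')\quad\text{and}\quad B=\sum_m(2N)^{-m}(b_m-b_m').
\]
Suppose that the pairs $(a,b)$ first differ at time $m$. Since the digits are even and lie in $[0,N)$, we get $\max\{|A|,|B|\}\ge(2N)^{-m}$. The set of $z\in[0,1]$ with $|A+zB|<N^{-t}$ then has measure at most $4N^{-t}(2N)^m$. For $m\le t+1$, the probability that the pairs agree before time $m$ is at most $N^{-Sh_0(m-1)}\le N^{2-m}$. Therefore
\[
  \int_0^1(\PP\times\PP)\{|A+zB|<N^{-t}\}\dd z
  \le N^{1-t}+\sum_{m=1}^t4N^{2-m}N^{-t}(2N)^m\le9N^22^tN^{-t}.
\]
Multiplying the two estimates proves the lemma.
\end{proof}

\subsection{Rational slices}

When $z$ is close to a rational number, each block of $x$-digits is limited separately, and the shortages must be subtracted.

\begin{lemma} \label{lem:upper}
Let $t,J\in\N$ and $s>0$, and suppose that $z\in[0,1]$ satisfies $|z-P/q|\le N^{-t}$. Then the image under $\pi_z$ of the set of pasts whose types satisfy $G(t)-D_J(t)\le st$ can be covered by
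\[
  Cq^J2^{(J+14)t}N^{(s+4/L)t}
\]
cubes of side $10N^{-t}$.
\end{lemma}

\begin{proof}
We may assume that $z'=P/q\in[0,1]$. Fix the entries $k$ and $d$ of the first $2t$ letters, which can be done in at most $2^{6t}$ ways. They determine $G(t)$ and $D_J(t)$.

For $j\in\{1,2\}$, the first $\lceil\ell_j\rceil$ entries $e_j$ confine $y_j$ to an interval of length $N^{-t}$. There are at most $C2^{2t}N^{Sh_j(\ell_j)}$ choices for them. The first $\lceil t/L\rceil$ letters confine $y_3$ to such an interval. A letter with given $k$ and $d$ can be completed in at most $16N^{h_3(k)+4}$ ways, so there are at most $C2^{4t}N^{Sh_3(\ell_3)+4t/L}$ choices for these letters.

It remains to count the values of $x$. Put $n_l=\lceil lt/J\rceil$, and define $z'_m$ from $z'$ as in \eqref{eq:xz}. Then $x_z(w)$ is within $5N^{-t}$ of $\Sigma_1+\cdots+\Sigma_J$, where
\[
  \Sigma_l=\sum_{n_{l-1}<m\le n_l}N^{-m}(a_m+b_mz'_m).
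\]
On the one hand, $\Sigma_l$ is determined by the pairs $(a_m,b_m)$ in its block, so it takes at most $2^tN^{Sh_0(n_l)-Sh_0(n_{l-1})}$ values. On the other hand, it lies in $[0,4N^{-n_{l-1}}]$ and is an integer multiple of $(2^tqN^{n_l})^{-1}$, so it takes at most $5\cdot2^tqN^{n_l-n_{l-1}}$ values. The smaller of the two exponents of $N$ is at most
\[
  \frac tJ-\biggl(\int_{(l-1)t/J}^{lt/J}\bigl(1-h_0(k(s))\bigr)\dd s\biggr)^++2.
\]
Hence $\Sigma_1+\cdots+\Sigma_J$ takes at most $Cq^J2^{Jt}N^{t-D_J(t)}$ values. The product of all these counts gives the stated bound.
\end{proof}

\section{Dimension of affine slices} \label{sec:dimension}

\subsection{Choice of parameters}

For Theorem~\ref{thm:B}, we now set
\[
  \eps=10^{-3},\qquad \eta=4\eps,\qquad \omega=\frac1{2\eps},\qquad \tau=\frac{\eps^2}{200},\qquad \delta=\frac{\tau\eps^2}{8},
\]
so that $\eta\omega=2$ and $\tau^2=\delta/25$. Choose $L\ge40/\delta$ with $\omega\log L\in2\pi\Z$. Let $\cT=\{-1,1\}^2$. For $k=(k^1,k^2)$ in the whole square $[-1,1]^2$, define
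\begin{align*}
  \chi_1&=1+\tau(k^1+\eta k^2), & h_1&=\tfrac12\chi_1+\tfrac18k^1, & h_3&=L\bigl(\tfrac12-\tfrac18(k^1+k^2)\bigr),\\
  \chi_2&=1+\tau(k^2-\eta k^1), & h_2&=\tfrac12\chi_2+\tfrac18k^2, & h_0&=1+\tfrac12(k^1+\eps),
\end{align*}
and $\chi_3=L$. These functions satisfy \eqref{eq:data}. The integer $N$ will be chosen last.

A \emph{control} is a measurable map $k\colon(0,\infty)\to[-1,1]^2$. The definitions in \S\ref{sec:counting} make sense for every control. Write
\[
  X_j(t)=\int_0^tk^j(s)\dd s,\qquad Y_1=X_1+\eta X_2,\qquad Y_2=X_2-\eta X_1.
\]
For $j\in\{1,2\}$ we have $S\chi_j(t)=t+\tau Y_j(t)$, and
\begin{equation} \label{eq:G}
  G(t)=\tfrac52t+\tfrac18\bigl(X_1(\ell_1)+X_2(\ell_2)-LX_1(t/L)-LX_2(t/L)\bigr).
\end{equation}
The limit of the shortages $D_J$ is
\[
  D(t)=\int_0^t\bigl(1-h_0(k(s))\bigr)^+\dd s=\frac12\int_0^t(k^1(s)+\eps)^-\dd s.
\]

\subsection{Oscillating frequencies}

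We first exhibit a control that makes $G$ large at every scale and has no cumulative shortage.

\begin{lemma} \label{lem:spiral}
There are a sequence of types and a constant $C$ such that $Sh_0(m)\ge m-1$ for all integers $m\ge0$, and $G(t)\ge(\frac52+0.99\delta)t-C$ for all $t>0$.
\end{lemma}

\begin{proof}
Identify $\R^2$ with $\mathbb C$, and consider the control for which
\[
  X=X_1+\mathrm iX_2=\eps t^{1+\mathrm i\omega},\qquad k=X'=\eps(1+\mathrm i\omega)t^{\mathrm i\omega}.
\]
The modulus of $k$ is at most $0.501$, and that of $k'$ is at most $251/t$. By the choice of $L$, we have $LX(t/L)=X(t)$.

For $j\in\{1,2\}$, the identity $\ell_j=t-\tau Y_j(\ell_j)$ gives $|\ell_j-t|\le3\tau\eps t$. Since $Y_j$ is $1$-Lipschitz, it follows that $|\ell_j-t+\tau Y_j(t)|\le3\tau^2\eps t$. Taylor's formula now yields
\[
  X_j(\ell_j)-X_j(t)\ge-\tau k^j(t)Y_j(t)-\tau^2t.
\]
From $\overline Xk=\eps^2t(1+\mathrm i\omega)$ we obtain
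\[
  -k^1Y_1-k^2Y_2=-\operatorname{Re}(\overline Xk)+\eta\operatorname{Im}(\overline Xk)=\eps^2t(\eta\omega-1)=\eps^2t.
\]
By \eqref{eq:G}, this control satisfies $G(t)\ge(\frac52+\delta-\frac14\tau^2)t=(\frac52+0.99\delta)t$.

The functions $X_j$ are $1$-Lipschitz, so we can choose types $k_m\in\cT$ inductively with $|k_1^j+\cdots+k_m^j-X_j(m)|\le1$ for all $m$ and $j$. Replacing the control by this sequence changes $X_j$ and $\ell_j$, and hence $G$, by a bounded amount. Finally, $X_1(m)\ge-\eps m$ gives $Sh_0(m)\ge m-\frac12$.
\end{proof}

\subsection{Logarithmic averages}

Once the shortages are subtracted, no control does nearly as well at every scale.

\begin{lemma} \label{lem:average}
There is $T>1$ such that every control satisfies $G(t)-D(t)<(\frac52+\frac\delta5)t$ for some $t\in[1,T]$.
\end{lemma}

\begin{proof}
Write $\langle\varphi\rangle=(\log T)^{-1}\int_1^T\varphi(t)t^{-1}\dd t$. All error terms below are for $T\to\infty$ and are uniform in the control.

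Let $\varphi$ be bounded and $\frac12\le\chi\le L$, let $\Phi$ and $\Theta$ be their primitives vanishing at zero, and put $\ell=\Theta^{-1}$. Since $\Theta(s)$ is comparable to $s$, Fubini's theorem gives
\[
  \int_1^T\frac{\Phi(\ell(t))}{t^2}\dd t
  =\int_0^{\ell(T)}\varphi(s)\Bigl(\frac1{\max\{1,\Theta(s)\}}-\frac1T\Bigr)\dd s
  =\int_1^T\frac{\varphi(s)}{\Theta(s)}\dd s+O(1).
\]
Applying this to each term of \eqref{eq:G} and to $D$, we get
\[
  \langle G/t\rangle=\frac52+\frac18\sum_{j=1}^2\Bigl\langle\frac{k^j}{1+\tau Y_j/t}-k^j\Bigr\rangle+o(1)
  \quad\text{and}\quad
  \langle D/t\rangle=\frac12\langle(k^1+\eps)^-\rangle+o(1).
\]
Put $u_j=X_j/t\in[-1,1]$. As $|(1+x)^{-1}-1+x|\le8\tau^2$ for $|x|\le2\tau$, we have
\begin{equation} \label{eq:average}
  \langle G/t\rangle\le\tfrac52+\tfrac18\tau\langle E\rangle+2\tau^2+o(1),
  \qquad E=-k^1u_1-k^2u_2+\eta(k^2u_1-k^1u_2).
\end{equation}

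Almost everywhere $tu_j'=k^j-u_j$, and $\langle t\varphi'\rangle=o(1)$ for every bounded locally Lipschitz $\varphi$. Taking $\varphi=u_1$, $u_j^2$, and $u_1u_2$, we find that, up to $o(1)$,
\[
  \langle k^1\rangle=\langle u_1\rangle,\qquad
  \langle k^ju_j\rangle=\langle u_j^2\rangle,\qquad
  \langle k^2u_1\rangle=\langle2u_1u_2-k^1u_2\rangle.
\]
We also have $2\eta u_1u_2\le\frac12(u_1^2+u_2^2)$ and $2\eta|k^1u_2|\le\frac12u_2^2+2\eta^2|k^1|$. Therefore
\[
  \langle E\rangle=\langle-u_1^2-u_2^2+2\eta u_1u_2-2\eta k^1u_2\rangle+o(1)
  \le\langle-\tfrac12u_1^2+2\eta^2|k^1|\rangle+o(1).
\]
Next, use $|k^1|\le k^1+2\eps+2(k^1+\eps)^-$ and $-\frac12u_1^2+2\eta^2u_1\le2\eta^4$ to obtain
\[
  \langle E\rangle\le2\eta^4+4\eta^2\eps+4\eta^2\langle(k^1+\eps)^-\rangle+o(1).
\]
Here $2\eta^4+4\eta^2\eps=512\eps^4+64\eps^3<\eps^2/10$. When we substitute into \eqref{eq:average}, the term containing $(k^1+\eps)^-$ is absorbed by $\langle D/t\rangle$. Since $2\tau^2=0.08\delta$, we conclude that
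\[
  \langle(G-D)/t\rangle\le\tfrac52+0.18\delta+o(1),
\]
which proves the lemma.
\end{proof}

Lemma~\ref{lem:upper} allows only a fixed number of blocks, so we have to replace $D$ by $D_J$.

\begin{lemma} \label{lem:blocks}
There is $J\in\N$ such that, for all sufficiently large $t_0$, every control satisfies $G(t)-D_J(t)\le(\frac52+\frac\delta4)t$ for some integer $t\in[t_0,2Tt_0]$.
\end{lemma}

\begin{proof}
Controls on $[0,2T]$ correspond to paths $(X_1,X_2)$ starting at the origin with $1$-Lipschitz coordinates. These paths form a compact space in the uniform metric. For fixed $t\le T$ and $J$, both $G(t)$ and $D_J(t)$ are continuous on this space. Hence the set $O_n$ of controls satisfying
\begin{equation} \label{eq:open}
  G(t)-D_{2^n}(t)<(\tfrac52+\tfrac\delta5)t
\end{equation}
for some $t\in[1,T]$ is open. By the Lebesgue differentiation theorem, $D_{2^n}(t)$ increases to $D(t)$. The sets $O_n$ thus increase, and they cover the space by Lemma~\ref{lem:average}. By compactness, some $O_n$ is the whole space. Let $J=2^n$.

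Replacing a control $k$ by $s\mapsto k(t_0s)$ replaces $G(t)$ by $G(t_0t)/t_0$, and similarly for $D_J$. So every control satisfies \eqref{eq:open} for some real $t\in[t_0,Tt_0]$. The function $G-D_J$ is $(4+2J)$-Lipschitz in $t$, so $\lceil t\rceil$ has the required property when $t_0$ is large.
\end{proof}

\subsection{Hausdorff dimension}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $J$ and $T$ be as in Lemma~\ref{lem:blocks}, and note that they do not depend on $N$. Choose $N$ so large that the construction in \S\ref{sec:construction} works and $(2J+14)\log_N2\le\delta/20$. Put $s_-=\frac52+0.5\delta$ and $s_+=\frac52+0.9\delta$.

Let $\PP$ be the measure associated with the sequence of types in Lemma~\ref{lem:spiral}. By Lemma~\ref{lem:lower},
\[
  \int_0^1\sum_{t=1}^\infty N^{s_+t}\cC_z(t)\dd z\le C\sum_{t=1}^\infty2^tN^{-0.09\delta t}<\infty.
\]
For almost every $z$, the measure $(\pi_z)_*\PP$ therefore has finite $s_+$-energy, and $\dimh K_z\ge s_+$. As explained in \S\ref{sec:construction}, this gives (1).

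Let $z\in\cW$, and let $t_0$ be large and as in \eqref{eq:liouville}, with $2T$ in place of $T$. By Lemma~\ref{lem:blocks}, every past satisfies $G(t)-D_J(t)\le(\frac52+\frac\delta4)t$ for some integer $t\in[t_0,2Tt_0]$. For each such $t$ we have $q\le2^t$ and $|z-P/q|\le N^{-t}$. By Lemma~\ref{lem:upper}, the corresponding part of $K_z$ is covered by at most
\[
  C2^{(2J+14)t}N^{(5/2+\delta/4+4/L)t}\le CN^{(5/2+0.4\delta)t}
\]
cubes of side $10N^{-t}$. The sum of the $s_-$th powers of the diameters of all these cubes is at most $C\sum_{t\ge t_0}N^{-0.1\delta t}$, which tends to zero as $t_0\to\infty$. Hence $\dimh K_z\le s_-$. The set $\{p : z(p)\in\cW\}$ is residual and contains all periodic points, so (2) follows from \eqref{eq:sandwich}.
\end{proof}

\subsection{Packing and Minkowski dimensions}

These dimensions can be estimated one scale at a time, and two types are enough.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
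Take $\cT=\{0,1\}$, $L=1000$, and
\[
  h_0=\tfrac12+k,\qquad \chi_1=2,\quad h_1=k,\qquad \chi_2=1,\quad h_2=\tfrac12(1-k),\qquad \chi_3=L,\quad h_3=0.
\]
These functions satisfy \eqref{eq:data}. Choose $N$ so large that the construction works and $18\log_N2\le0.001$. If $\phi_1$ and $\phi_2$ are the averages of $k$ over $[0,t/2]$ and $[t/2,t]$, then
\begin{equation} \label{eq:halves}
  G(t)=\bigl(\tfrac32+\tfrac14(\phi_1-\phi_2)\bigr)t
  \quad\text{and}\quad
  D_2(t)\ge\tfrac12(\tfrac12-\phi_2)^+t.
\end{equation}

It follows that $G(t)-D_2(t)\le\frac{13}8t$ for every sequence of types. Whenever $q\le2^t$ and $|z-P/q|\le N^{-t}$, Lemma~\ref{lem:upper} with $J=2$ thus covers $K_z$ by $CN^{1.63t}$ cubes of side $10N^{-t}$. Hence $\udimm K_z\le1.63$ for rational $z$, which proves (2). By \eqref{eq:liouville}, we also have $\ldimm K_z\le1.63$ for all $z\in\cW$.

For the lower bounds, let $M_t(z)$ be the largest cardinality of a subset of $K_z$ whose points are more than $N^{-t}/3$ apart. For even $t$, use the sequence whose first $t/2$ types are $1$ and whose remaining types are $0$. Then $Sh_0(m)\ge m$ for $m\le t$, and $G(t)=\frac74t$ by \eqref{eq:halves}. The set $K_z$ can be partitioned into $M_t(z)$ Borel sets of diameter less than $N^{-t}$, so the Cauchy--Schwarz inequality gives $M_t(z)\ge1/\cC_z(t)$. By Lemma~\ref{lem:lower}, Markov's inequality, and the Borel--Cantelli lemma, almost every $z$ satisfies
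\begin{equation} \label{eq:packing}
  M_t(z)>N^{1.74t}
\end{equation}
for all large even $t$. Thus $\ldimm K_z\ge1.74$ for almost every $z$. For almost every $z$, the same bound holds for all the sets $K_{z_m}$, and hence for every non-empty relatively open subset of $K_z$. Therefore $\dimp K_z\ge1.74$ as well, and (1) follows.

Finally, $\pi_z(w)$ is continuous in $z$, so $M_t$ is lower semicontinuous. The set $\mathcal G$ of those $z$ that satisfy \eqref{eq:packing} for infinitely many $t$ is therefore a $G_\delta$ set of full measure, and $\udimm K_z\ge1.74$ for $z\in\mathcal G$. The set
\[
  \{p\in\Lambda : z(f^{-m}(p))\in\mathcal G\text{ for all }m\in\N\}
\]
is a $G_\delta$ set of full $\mu_{\max}$-measure, so it is residual. By Lemma~\ref{lem:horseshoe}, its points satisfy $\udimm\Lambda^s(p)\ge1.74$. Intersecting it with the residual set $\{p : z(p)\in\cW\}$ proves (3).
\end{proof}

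\end{document}
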